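\documentclass[final,3p,times]{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\LL}{\mathbb L}
\newcommand{\HH}{\mathbb H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\begin{frontmatter}

\title{A short proof of H\"older regularity for backward stochastic Volterra integral equations}
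\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Diaz-Lozano and Di Nunno: for Malliavin regular data, the martingale integrand $Z(t,s)$ of a backward stochastic Volterra integral equation is H\"older continuous of order $1/2$ in $s$, in the norm of $L^p(\Omega;L^2(dt))$. We write the equation as a fixed-point problem for one non-adapted process and take two Malliavin derivatives of its Picard iterates. A single elementary lemma on linear recursions bounds these derivatives, and the Clark--Ocone formula turns the bounds into the estimate. The proof needs less integrability than the original one. The mesh-uniform estimate for systems of BSDEs, from which the theorem was first derived, becomes a corollary.
\end{abstract}

\end{frontmatter}

\section{Introduction}

This paper concerns the time regularity of the process $Z$ in the backward stochastic Volterra integral equation (BSVIE)
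\begin{equation}\label{eq:bsvie}
Y(t)=\Psi(t)+\int_t^T G\big(t,s,Y(s),Z(t,s)\big)\,ds-\int_t^T Z(t,s)\,dB(s),\qquad t\in[0,T].
\end{equation}
The equation is driven by a Brownian motion $B$ with augmented natural filtration $(\mathcal F_t)_{t\in[0,T]}$. Its data are an $\mathcal F_T$-measurable free term $\Psi(t)$ and a random generator $G$ that is progressively measurable in $s$.

When the data do not depend on $t$, \eqref{eq:bsvie} is a backward stochastic differential equation (BSDE) in the sense of \cite{PP90}. The Volterra version goes back to \cite{Lin,Yong06}. Its well-posedness and first-order Malliavin differentiability are treated in \cite{Yong08}, and continuity of $Z$ for bounded smooth data in \cite{LP}. Quantitative regularity of $Z$ matters because it governs the error of time discretizations; see \cite{Zhang} for BSDEs and \cite{HT} for BSVIEs. For BSDEs with general Malliavin differentiable data, Hu, Nualart and Song \cite{HNS} showed that $Z$ is H\"older continuous of order $1/2$ in $L^p(\Omega)$.

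Diaz-Lozano and Di Nunno \cite[Theorem 4.3]{DD} recently proved the corresponding result for \eqref{eq:bsvie}:
\begin{equation}\label{eq:DD}
\E\bigg[\bigg(\int_0^{s\wedge r}|Z(t,s)-Z(t,r)|^2\,dt\bigg)^{\frac p2}\bigg]\le K|s-r|^{\frac p2},\qquad s,r\in[0,T].
\end{equation}
They approximate the BSVIE by finite systems of BSDEs, as in \cite{WY,HT}, and represent the Malliavin derivative of each system through a fundamental matrix. They then estimate the entries of this matrix, their Malliavin derivatives and their time increments, uniformly in the mesh, and pass to the limit along cell averages of the data.

Our contribution is a direct proof that needs none of these steps. We take as unknown the process
\[
F(t)=\Psi(t)+\int_t^T G\big(t,s,Y(s),Z(t,s)\big)\,ds .
\]
Since $Z(t,\cdot)$ is the integrand in the martingale representation of $F(t)$, two formal applications of the Clark--Ocone formula give, for $r<s$ and with $\E_s=\E[\,\cdot\mid\mathcal F_s]$,
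\begin{equation}\label{eq:idea}
Z(t,s)-Z(t,r)=\E_s\big[D_sF(t)-D_rF(t)\big]+\int_r^s\E_u\big[D_uD_rF(t)\big]\,dB(u).
\end{equation}
It is therefore enough that $F$ inherit two properties of $\Psi$: the first derivative is H\"older continuous in the Malliavin parameter, and the second derivative is bounded. Both derivatives solve linear equations with bounded coefficients, so the same lemma controls them. The second equation has a source that is quadratic in the first derivatives. We move this source into the free term, where an $L^{2p}$ bound on $DF$ is all that is required. The argument is carried out on Picard iterates, so the differentiability of $F$ itself never has to be proved.

Several ideas come from earlier work. Splitting the increment of $Z$ into a change of the Malliavin parameter and a change of time is the starting point of \cite{HNS,DD}. Differentiating Picard iterates is the method of \cite{PP92,EPQ}. Imkeller and dos Reis \cite{IR} took that method to second order and used second derivatives to study the path regularity of $Z$ for forward--backward systems. Our argument adapts their strategy to the Volterra setting.

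We obtain slightly more than \eqref{eq:DD}. The integral may be taken over all of $[0,T]$, the assumptions involve no suprema in $t$ or $s$, and moments of order $2p$ replace moments of order $q>2p$. As in \cite{DD}, the equation and the Brownian motion are one-dimensional.

Section \ref{sec:prelim} fixes the notation and proves the lemma on linear recursions. Section \ref{sec:main} states and proves the main theorem, and Section \ref{sec:system} deduces the estimate for BSDE systems. The Appendix proves the form of the chain rule that we use.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and notation}

Let $\Delta=\{(t,s):0\le t\le s\le T\}$ and $\HH=L^2(0,T)$. For $x=(y,z)\in\R^2$ we put $|x|=|y|+|z|$. Random fields and their Malliavin derivatives are taken jointly measurable in all their variables, and relations between them hold almost everywhere. The value of the constant $C$ may vary.

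For a process $V$ on $[0,T]$, adapted or not, and a random field $f$ on $\Delta$, set
\[
\norm{V}_{a,m}\coloneqq\E\bigg[\bigg(\int_0^T|V(t)|^a\,dt\bigg)^{\frac ma}\bigg]^{\frac1m},
\qquad
[f](t)\coloneqq\bigg(\int_t^T|f(t,s)|^2\,ds\bigg)^{\frac12}.
\]
Up to factors depending on $T$, these norms increase with $a$ and $m$. In particular, for $p\ge2$,
\begin{equation}\label{eq:product}
\norm{UV}_{2,p}\le C\norm{UV}_{p,p}\le C\norm{U}_{2p,2p}\norm{V}_{2p,2p}.
\end{equation}
To each $V\in L^2(\Omega\times(0,T))$ we associate $\Theta^V(t,s)\coloneqq\big(Y^V(s),Z^V(t,s)\big)$, $t,s\in[0,T]$, where
\[
Y^V(t)=\E_tV(t),\qquad V(t)=\E V(t)+\int_0^TZ^V(t,s)\,dB(s).
\]
The field $\Theta^V$ is linear in $V$, and we take it progressively measurable in $s$.

We use the Burkholder--Davis--Gundy (BDG) inequality, combined with Doob's, in the following form \cite{MR}. If $m\ge2$ and $\varphi$ is a square-integrable progressive process in a separable Hilbert space $H$, then $\norm{\int_0^T\varphi\,dB}_H$ and $(\int_0^T\norm{\varphi}_H^2\,ds)^{1/2}$ have comparable $L^m(\Omega)$ norms, with constants depending only on $m$.

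\begin{lemma}\label{lem:theta}
Let $m\ge2$, and let $\norm\cdot$ be either $\norm\cdot_{2,m}$ or $\norm\cdot_{m,m}$. There is $c=c(m,T)$ such that
\[
\norm{Y^V}_{2,m}\le c\norm V_{2,m},\qquad \norm{[\Theta^V]}\le c\norm V .
\]
\end{lemma}

\begin{proof}
The first bound is Stein's inequality \cite{Stein}. For $m=2$ it follows from Jensen's inequality. For $m>2$ and $\zeta\ge0$ of norm one in the dual of $L^{m/2}(\Omega)$, the inequalities of Jensen, H\"older and Doob give
\[
\E\bigg[\zeta\int_0^T|Y^V(s)|^2ds\bigg]\le\E\int_0^T(\E_s\zeta)\,|V(s)|^2ds\le\frac m2\norm V_{2,m}^2 .
\]
This also controls $[Y^V]$ in either norm. For $[Z^V]$, apply BDG to $V-\E V$. Take $H=\HH$ for $\norm\cdot_{2,m}$, and take $H=\R$, for each $t$, for $\norm\cdot_{m,m}$.
\end{proof}

We write $D$ for the Malliavin derivative, $\D^{k,m}$ for the usual Sobolev spaces, and $\LL^{1,2}=L^2(0,T;\D^{1,2})$. The following facts are standard; see \cite[Sections 1.2--1.3]{Nualart}. The operator $D$ is closed on $\D^{1,1}$ and on $\D^{1,2}$, so it commutes with Bochner integrals. A product of two elements of $\D^{1,2}$ lies in $\D^{1,1}$ and obeys the Leibniz rule. If $V\in\LL^{1,2}$, then the components of $\Theta^V(t,s)$ lie in $\D^{1,2}$ for a.e.\ $(t,s)$, and
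\begin{equation}\label{eq:commute}
D_\theta\Theta^V(t,s)=\one_{\{\theta<s\}}\Theta^{D_\theta V}(t,s),\qquad Z^V(t,s)=\E_s D_sV(t).
\end{equation}
The first identity combines the rules for differentiating conditional expectations and It\^o integrals. The second is the Clark--Ocone formula.

For a random field $g$, the symbol $(D_\eta g)(\xi)$ means $D_\eta g(x)$ evaluated at $x=\xi$, while $D_\eta\{g(\xi)\}$ is the derivative of the composition. The next lemma is proved in \ref{app:chain}.

\begin{lemma}\label{lem:chain}
\begin{enumerate}[label=(\roman*)]
\item If $\xi\in\D^{1,1}\cap L^2(\Omega)$ and $D\xi\in L^2(\Omega;\HH)$, then $\xi\in\D^{1,2}$.
\item Let $\xi=(\xi_1,\xi_2)\in(\D^{1,2})^2$, and let $g$ be a random field on $\R^2$ with $g(\xi)\in L^2(\Omega)$ and $g(x)\in\D^{1,2}$ for a.e.\ $x$. Suppose that, for some non-negative $\Lambda_1,\Lambda_2\in L^2(\Omega)$ and $\Gamma\in L^2(\Omega;\HH)$,
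\[
|g(x)-g(x')|\le\sum_{i=1}^2\Lambda_i|x_i-x_i'|\quad\text{for all }x,x',\qquad |D_\eta g(x)|\le\Gamma_\eta\quad\text{for a.e.\ }x.
\]
Then $g(\xi)\in\D^{1,1}$ and $|D_\eta\{g(\xi)\}|\le\Gamma_\eta+\sum_i\Lambda_i|D_\eta\xi_i|$. If moreover $g$ is $C^1$ and $D_\eta g$ is continuous in $x$, then $D_\eta\{g(\xi)\}=(D_\eta g)(\xi)+\nabla g(\xi)\cdot D_\eta\xi$.
\end{enumerate}
\end{lemma}

\subsection{BSVIEs and approximation by Picard iteration}

Every a priori estimate in this paper is an application of the following lemma. Its proof is the familiar device of working backwards over short intervals.

\begin{lemma}\label{lem:key}
Let $m\ge2$, and let $\norm\cdot$ be either $\norm\cdot_{2,m}$ or $\norm\cdot_{m,m}$. Suppose that the processes $V_n\in L^2(\Omega\times(0,T))$, $n\ge0$, satisfy
\[
V_n(t)=S_n(t)+\int_t^Tf_n(t,s)\,ds,\qquad f_0=0,\qquad |f_{n+1}|\le L\,|\Theta^{V_n}|\ \text{ on }\Delta,
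\]
where each $f_n$ is progressively measurable in $s$. Then $\sup_n\norm{V_n}\le C\sup_n\norm{S_n}$, with $C=C(m,L,T)$.
\end{lemma}

\begin{proof}
We may assume that $\sigma\coloneqq\sup_n\norm{S_n}$ is finite. For $u\in[0,T]$, set
\[
V_n^u(t)\coloneqq S_n(t)+\int_{t\vee u}^Tf_n(t,s)\,ds,\qquad
a_n(u)\coloneqq\Big\lVert\int_{\cdot\,\vee u}^T|f_n(\cdot,s)|\,ds\Big\rVert .
\]
The difference $V_n(t)-V_n^u(t)$ is $\mathcal F_u$-measurable and vanishes for $t\ge u$. Hence $\Theta^{V_n}(t,s)=\Theta^{V_n^u}(t,s)$ for $s>u$. Choose $h=T/J$, with $J\in\mathbb N$ so large that $cL\sqrt h\le\frac12$. For $u\le T-h$, Cauchy--Schwarz on $[u,u+h]$ and Lemma \ref{lem:theta} give
\[
a_{n+1}(u)\le a_{n+1}(u+h)+L\sqrt h\,\norm{[\Theta^{V_n^u}]}\le a_{n+1}(u+h)+\tfrac12\big(\sigma+a_n(u)\big).
\]
Since $a_0=0$, induction on $n$ yields $\sup_na_n(u)\le\sigma+2\sup_na_n(u+h)$. Starting from $a_n(T)=0$, after $J$ steps we obtain $a_n(0)\le(2^J-1)\sigma$. Thus $\norm{V_n}\le2^J\sigma$.
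\end{proof}

Suppose now that $\Psi\in L^2(\Omega\times(0,T))$, that $G(\cdot,\cdot,0)\in L^2(\Omega\times\Delta)$, and that $G$ is $L$-Lipschitz in $x=(y,z)$. A solution of \eqref{eq:bsvie} is a square-integrable adapted pair $(Y,Z)$ satisfying the equation for a.e.\ $t$. Setting $F(t)=Y(t)+\int_t^TZ(t,s)\,dB(s)$, we see that the solutions are exactly the pairs $(Y^F,Z^F|_\Delta)$, where $F\in L^2(\Omega\times(0,T))$ satisfies
\begin{equation}\label{eq:fixed}
F(t)=\Psi(t)+\int_t^TG\big(t,s,\Theta^F(t,s)\big)\,ds .
\end{equation}
We extend $Z$ to $[0,T]^2$ by $Z=Z^F$. This is the M-solution of \cite{Yong08}. The Picard iterates are
\begin{equation}\label{eq:picard}
F_0=\Psi,\qquad F_{n+1}(t)=\Psi(t)+\int_t^TG\big(t,s,\Theta^{F_n}(t,s)\big)\,ds .
\end{equation}
Let $(F_n')$ obey the same recursion from another starting point. Lemma \ref{lem:key} applies to $V_n=2^n(F_n-F_n')$, with $2L$ in place of $L$, $S_0=V_0$ and $S_n=0$ for $n\ge1$. Hence $\norm{F_n-F'_n}_{2,2}\le C2^{-n}\norm{F_0-F_0'}_{2,2}$. The choice $F_n'=F_{n+1}$ shows that $F_n$ converges to a solution $F$ of \eqref{eq:fixed}, and a constant sequence $(F_n')$ shows that this solution is unique. By It\^o's isometry,
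\begin{equation}\label{eq:conv}
Z^{F_n}\longrightarrow Z\quad\text{in }L^2(\Omega\times[0,T]^2).
\end{equation}

\section{H\"older regularity for the BSVIE}\label{sec:main}

\subsection{Assumptions and main result}

The parameter $\delta$ below is needed only in Section \ref{sec:system}. For \eqref{eq:DD}, take $\delta=0$.

\begin{assumption}\label{ass}
Fix $p\ge2$, $\delta\ge0$ and $L,M>0$.
\begin{enumerate}[label=(\roman*)]
\item We have $\Psi\in L^2(\Omega\times(0,T))$, and $\Psi(t)\in\D^{2,2}$ for a.e.\ $t$.
\item The generator is $C^1$ in $x$, and $G(\cdot,\cdot,0)\in L^2(\Omega\times\Delta)$. The derivatives $\partial_yG$ and $\partial_zG$ are bounded by $L$ and are $L$-Lipschitz in $x$.
\item For a.e.\ $(t,s,x,\theta)$, the values of $G$, $\partial_yG$, $\partial_zG$ and $D_\theta G$ at $(t,s,x)$ lie in $\D^{1,2}$. Moreover, $D_\theta G$ is continuous in $x$.
\item Let $\cG^1_\theta$, $\cG^y_\theta$, $\cG^z_\theta$, $\cG^2_{\theta,\eta}$ and $\cK_{\theta,\eta}$ be the essential suprema over $x$ of
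\[
|D_\theta G|,\qquad|D_\theta\partial_yG|,\qquad|D_\theta\partial_zG|,\qquad|D_\eta D_\theta G|,\qquad|D_\theta G-D_\eta G|,
\]
respectively. For a.e.\ $(\theta,\eta)$,
\begin{align}
\norm{D_\theta\Psi}_{2p,2p}+\norm{[\cG^1_\theta]}_{2p,2p}+\norm{[\cG^z_\theta]}_{2p,2p}+\norm{[\cG^y_\theta]}_{2,2p}&\le M,\label{eq:A1}\\
\norm{D_\theta\Psi-D_\eta\Psi}_{2,p}+\norm{[\cK_{\theta,\eta}]}_{2,p}&\le M\big(|\theta-\eta|+\delta\big)^{\frac12},\label{eq:A2}\\
\norm{D_\eta D_\theta\Psi}_{2,p}+\norm{[\cG^2_{\theta,\eta}]}_{2,p}&\le M.\label{eq:A3}
\end{align}
\end{enumerate}
\end{assumption}

\begin{remark}\label{rem:compare}
Assumption 4.1 of \cite{DD} implies Assumption \ref{ass} with $\delta=0$. It contains (i)--(iii) in a stronger form, with higher moments, bounded continuous second derivatives of $G$, and $D_\theta G$ of class $C^1$ in $x$. It also contains \eqref{eq:A2} and \eqref{eq:A3}. In place of \eqref{eq:A1}, it requires that
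\[
\esssup_t|D_\theta\Psi(t)|,\qquad\esssup_t\,[\cG^1_\theta](t),\qquad\esssup_{(t,s)\in\Delta}\cG^z_\theta(t,s),\qquad\esssup_s\bigg(\int_0^s\cG^y_\theta(t,s)^2\,dt\bigg)^{\frac12}
\]
be bounded in $L^q(\Omega)$, uniformly in $\theta$, for some $q>2p$. These four bounds control the four terms of \eqref{eq:A1}, in the same order.
\end{remark}

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, there are a constant $K=K(p,T,L,M)$ and a version of $Z$ such that
\begin{equation}\label{eq:main}
\norm{Z(\cdot,s)-Z(\cdot,r)}_{2,p}\le K\big(|s-r|+\delta\big)^{\frac12}\qquad\text{for all }s,r\in[0,T].
\end{equation}
In particular, \eqref{eq:DD} holds under Assumption 4.1 of \cite{DD}.
\end{theorem}

For $\delta=0$ and $p>2$, Kolmogorov's criterion \cite[Theorem I.2.1]{RY} applies directly to the $\HH$-valued process $s\mapsto Z(\cdot,s)$. It gives the pathwise H\"older continuity of \cite[Corollary 4.4]{DD}.

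The theorem is proved in Subsection \ref{sec:proof}, after we have estimated the derivatives of the iterates.

\subsection{Malliavin calculus for the Picard iterates}

From now on, $C$ depends only on $p$, $T$, $L$ and $M$. We write $\Theta_n=(Y_n,Z_n)=\Theta^{F_n}$ and omit the arguments $(t,s)$. The next result says that the iterates satisfy the same bounds as $\Psi$, uniformly in $n$.

\begin{proposition}\label{prop}
For all $n$ we have $F_n\in\LL^{1,2}$. For a.e.\ $\theta$ we have $D_\theta F_n\in\LL^{1,2}$ and, for a.e.\ $\eta$,
\begin{align}
\norm{D_\theta F_n}_{2p,2p}&\le C,\label{eq:B1}\\
\norm{D_\theta F_n-D_\eta F_n}_{2,p}&\le C\big(|\theta-\eta|+\delta\big)^{\frac12},\label{eq:B2}\\
\norm{D_\eta D_\theta F_n}_{2,p}&\le C.\label{eq:B3}
\end{align}
\end{proposition}

\begin{proof}
Each bound comes from Lemma \ref{lem:key}. In each case $S_0=V_0$ is controlled directly by the assumption on $\Psi$.

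\medskip
\noindent\textit{Step 1: The first derivative.}
We have $F_0=\Psi\in\LL^{1,2}$. Suppose that $F_n\in\LL^{1,2}$. By Lemma \ref{lem:chain}, $G(\Theta_n)\in\D^{1,2}$ for a.e.\ $(t,s)$, with derivative
\[
\varphi_n^\theta\coloneqq(D_\theta G)(\Theta_n)+\nabla G(\Theta_n)\cdot D_\theta\Theta_n .
\]
This field is square integrable in $(\omega,t,s,\theta)$. Hence $F_{n+1}\in\LL^{1,2}$ and, by \eqref{eq:commute},
\begin{equation}\label{eq:DF}
D_\theta F_{n+1}(t)=D_\theta\Psi(t)+\int_t^T(D_\theta G)(\Theta_n)\,ds+\int_t^T\one_{\{\theta<s\}}\nabla G(\Theta_n)\cdot\Theta^{D_\theta F_n}\,ds .
\end{equation}
Apply Lemma \ref{lem:key} to $V_n=D_\theta F_n$, taking the first two terms on the right as $S_{n+1}$. Since $|S_{n+1}|\le|D_\theta\Psi|+\sqrt T\,[\cG^1_\theta]$, \eqref{eq:A1} gives \eqref{eq:B1}. By \eqref{eq:commute} and Lemma \ref{lem:theta}, it follows that
\begin{equation}\label{eq:DTheta}
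\norm{D_\theta Y_n}_{2,2p}+\norm{[D_\theta\Theta_n]}_{2p,2p}\le C .
\end{equation}

\medskip
\noindent\textit{Step 2: Increments in the Malliavin parameter.}
Let $\theta<\eta$ and $V_n=D_\theta F_n-D_\eta F_n$. Subtracting two copies of \eqref{eq:DF}, we find
\[
V_{n+1}(t)=S_{n+1}(t)+\int_t^T\one_{\{\eta<s\}}\nabla G(\Theta_n)\cdot\Theta^{V_n}\,ds,
\]
where
\[
S_{n+1}(t)=D_\theta\Psi(t)-D_\eta\Psi(t)+\int_t^T\Big\{(D_\theta G-D_\eta G)(\Theta_n)+\one_{\{\theta<s\le\eta\}}\nabla G(\Theta_n)\cdot D_\theta\Theta_n\Big\}\,ds .
\]
By Cauchy--Schwarz,
\[
|S_{n+1}|\le|D_\theta\Psi-D_\eta\Psi|+\sqrt T\,[\cK_{\theta,\eta}]+L\sqrt{\eta-\theta}\,[D_\theta\Theta_n].
\]
Thus \eqref{eq:A2}, \eqref{eq:DTheta} and Lemma \ref{lem:key} give \eqref{eq:B2}.

\medskip
\noindent\textit{Step 3: The second derivative.}
Apply $D_\theta$ to the identity $G(y',z)-G(y,z)=\int_y^{y'}\partial_yG(u,z)\,du$ and to its analogue in $z$. This gives, for almost all $x,x'$ and then by continuity for all of them,
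\[
|D_\theta G(x)-D_\theta G(x')|\le\cG^y_\theta\,|y-y'|+\cG^z_\theta\,|z-z'| .
\]
So Lemma \ref{lem:chain} applies to the fields $D_\theta G$, $\partial_yG$ and $\partial_zG$. For a.e.\ $(t,s)$, it shows that $(D_\theta G)(\Theta_n)\in\D^{1,1}$, that $\nabla G(\Theta_n)\in(\D^{1,2})^2$, and that
\[
R_n^{\theta,\eta}\coloneqq D_\eta\big\{(D_\theta G)(\Theta_n)\big\}+D_\eta\big\{\nabla G(\Theta_n)\big\}\cdot D_\theta\Theta_n
\]
satisfies
\begin{equation}\label{eq:R}
|R_n^{\theta,\eta}|\le\cG^2_{\theta,\eta}+Q_n^{\theta,\eta}+Q_n^{\eta,\theta},
\qquad
Q_n^{\theta,\eta}\coloneqq\cG^y_\theta\,|D_\eta Y_n|+\big(\cG^z_\theta+L|D_\theta\Theta_n|\big)\,|D_\eta\Theta_n| .
\end{equation}
By Cauchy--Schwarz in $s$,
\[
\int_t^TQ_n^{\theta,\eta}\,ds\le[\cG^y_\theta](t)\,\norm{D_\eta Y_n}_{\HH}+\big([\cG^z_\theta](t)+L[D_\theta\Theta_n](t)\big)\,[D_\eta\Theta_n](t).
\]
The first product has $\norm\cdot_{2,p}$-norm at most $\norm{[\cG^y_\theta]}_{2,2p}\norm{D_\eta Y_n}_{2,2p}$, and \eqref{eq:product} applies to the second. The same holds with $\theta$ and $\eta$ exchanged. Therefore \eqref{eq:A1}, \eqref{eq:A3} and \eqref{eq:DTheta} yield
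\begin{equation}\label{eq:source}
\Big\lVert\int_\cdot^T|R_n^{\theta,\eta}(\cdot,s)|\,ds\Big\rVert_{2,p}\le C .
\end{equation}

Fix $\theta$ outside a null set. We have $D_\theta F_0=D_\theta\Psi\in\LL^{1,2}$. Suppose that $D_\theta F_n\in\LL^{1,2}$. By \eqref{eq:commute} and the Leibniz rule, $\varphi_n^\theta\in\D^{1,1}$ for a.e.\ $(t,s)$, with
\[
D_\eta\varphi_n^\theta=R_n^{\theta,\eta}+\one_{\{\theta\vee\eta<s\}}\nabla G(\Theta_n)\cdot\Theta^{D_\eta D_\theta F_n}.
\]
The last term and $\cG^2_{\theta,\eta}$ are square integrable in $(\omega,t,s,\eta)$. Each of the other terms in \eqref{eq:R} is a product of two square-integrable factors, one of which does not depend on $\eta$. Hence $\norm{D\varphi_n^\theta}_\HH\in L^1(\Omega\times\Delta)$, and we may differentiate \eqref{eq:DF} under the integral sign in $\D^{1,1}$:
\begin{equation}\label{eq:DDF}
D_\eta D_\theta F_{n+1}(t)=D_\eta D_\theta\Psi(t)+\int_t^TR_n^{\theta,\eta}\,ds+\int_t^T\one_{\{\theta\vee\eta<s\}}\nabla G(\Theta_n)\cdot\Theta^{D_\eta D_\theta F_n}\,ds .
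\end{equation}
By \eqref{eq:source}, the right-hand side is square integrable in $(\omega,t,\eta)$. So $D_\theta F_{n+1}\in\LL^{1,2}$ by Lemma \ref{lem:chain}(i), and \eqref{eq:DDF} holds for every $n$ by induction.

Finally, apply Lemma \ref{lem:key} to $V_n=D_\eta D_\theta F_n$, taking the first two terms on the right of \eqref{eq:DDF} as $S_{n+1}$. Then \eqref{eq:A3} and \eqref{eq:source} give \eqref{eq:B3}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\noindent\textit{Step 1: The estimate for almost all times.}
Apply the Clark--Ocone formula to $F_n$ and then to $D_rF_n$. For a.e.\ $r<s$, we obtain
\[
Z_n(\cdot,s)-Z_n(\cdot,r)=\E_s\big[D_sF_n-D_rF_n\big]+\int_r^s\E_u\big[D_uD_rF_n\big]\,dB(u).
\]
Conditional expectations are contractions for $\norm\cdot_{2,p}$. Hence BDG in $\HH$, Minkowski's inequality and Proposition \ref{prop} give
\[
\norm{Z_n(\cdot,s)-Z_n(\cdot,r)}_{2,p}\le\norm{D_sF_n-D_rF_n}_{2,p}+C\bigg(\int_r^s\norm{D_uD_rF_n}_{2,p}^2\,du\bigg)^{\frac12}\le C\big(s-r+\delta\big)^{\frac12}.
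\]
Also, $\norm{Z_n(\cdot,s)}_{2,p}\le\norm{D_sF_n}_{2,p}\le C$. By \eqref{eq:conv}, a subsequence of $Z_n$ converges to $Z$ almost everywhere. By Fatou's lemma, both bounds hold for $Z$, for a.e.\ $(r,s)$.

\medskip
\noindent\textit{Step 2: Choice of a version.}
Let $A$ be a Borel set of full measure consisting of Lebesgue points of the bounded map $s\mapsto Z(\cdot,s)\in L^p(\Omega;\HH)$. Averaging over small intervals shows that \eqref{eq:main} holds for all $r,s\in A$. It remains to redefine $Z(\cdot,s)$ for $s\notin A$, which does not affect \eqref{eq:bsvie}.

If $\delta=0$, extend the map from $A$ to $[0,T]$ by uniform continuity. The extension satisfies \eqref{eq:main}. It is adapted and continuous in mean, so it has a progressively measurable version.

If $\delta>0$, first adjoin $0$ to $A$, taking for $Z(\cdot,0)$ a weak limit point of $Z(\cdot,s)$ as $s\downarrow0$ in $A$. This limit is $\mathcal F_0$-measurable, and the estimate persists by weak lower semicontinuity of the norm. Next choose a finite subset of $A$ that meets $[s-\delta,s]$ for every $s\in[0,T]$. For $s\notin A$, give $Z(\cdot,s)$ its value at the last point of this subset before $s$. The result is progressively measurable and satisfies \eqref{eq:main} with $2\delta$ in place of $\delta$, which only changes $K$. \qed

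\section{H\"older regularity for the BSDE system}\label{sec:system}

Let $\pi=\{0=t_0<\dots<t_N=T\}$ be a partition with mesh $|\pi|$. Write $\Delta_k=t_{k+1}-t_k$, and $\tau(t)=t_k$ for $t\in[t_k,t_{k+1})$. The system considered in \cite{DD} is
\begin{equation}\label{eq:system}
Y^\pi(t_k,s)=\Psi_k^\pi+\int_s^TG_k^\pi\big(u,Y^\pi(\tau(u),u),Z^\pi(t_k,u)\big)\,du-\int_s^TZ^\pi(t_k,u)\,dB(u),\qquad s\in[t_k,T],
\end{equation}
for $0\le k<N$, where $G^\pi_k(u,\cdot)=0$ for $u\in[t_k,t_{k+1})$. Put $\Psi^\pi(t)=\Psi^\pi_k$ and $G^\pi(t,\cdot)=G^\pi_k$ for $t\in[t_k,t_{k+1})$.

Assumption 3.1 of \cite{DD} imposes on $(\Psi^\pi,G^\pi)$ the conditions of Remark \ref{rem:compare}, uniformly in $\pi$, with $|\theta-\eta|+|\pi|$ allowed in place of $|\theta-\eta|$. The following corollary therefore contains \cite[Theorem 3.5]{DD}, the H\"older estimate behind the convergence rate of the Euler scheme in that paper.

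\begin{corollary}
Suppose that $(\Psi^\pi,G^\pi)$ satisfies Assumption \ref{ass} with $\delta=|\pi|$. Then there are a constant $K=K(p,T,L,M)$ and a version of $Z^\pi$ such that
\[
\E\bigg[\bigg(\sum_{k\colon t_k\le s\wedge r}\Delta_k\,|Z^\pi(t_k,s)-Z^\pi(t_k,r)|^2\bigg)^{\frac p2}\bigg]\le K\big(|s-r|^{\frac p2}+|\pi|^{\frac p2}\big),\qquad s,r\in[0,T].
\]
\end{corollary}

\begin{proof}
For $t\in[t_k,t_{k+1})$, set
\[
F(t)\coloneqq\Psi_k^\pi+\int_t^TG_k^\pi\big(u,Y^\pi(\tau(u),u),Z^\pi(t_k,u)\big)\,du .
\]
Since $G^\pi_k$ vanishes on $[t_k,t_{k+1})$, the process $F$ is constant on this cell. Taking $s=t$ and $s=t_k$ in \eqref{eq:system} gives $Y^F(t)=Y^\pi(t_k,t)$ and $Z^F(t,\cdot)=Z^\pi(t_k,\cdot)$ on $[t_k,T]$. Thus $F$ solves \eqref{eq:fixed} with data $(\Psi^\pi,G^\pi)$, and Theorem \ref{thm:main} applies.

The version of $Z^F$ constructed there is still constant in $t$ on each cell, because such processes form a closed subspace of $L^p(\Omega;\HH)$. Use it to define $Z^\pi$. The sum in the statement is then at most $\int_0^T|Z^F(t,s)-Z^F(t,r)|^2\,dt$.
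\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:chain}}\label{app:chain}

Both parts are standard smoothing arguments; compare \cite[Section 1.2]{Nualart} and, for random fields, \cite{OP}.

\medskip
(i) Let $(P_\varepsilon)$ be the Ornstein--Uhlenbeck semigroup. Since $\xi\in L^2(\Omega)$, the chaos expansion shows that $P_\varepsilon\xi\in\D^{1,2}$ and $P_\varepsilon\xi\to\xi$ in $L^2(\Omega)$. The identity $DP_\varepsilon=e^{-\varepsilon}P_\varepsilon D$ extends from smooth variables to $\D^{1,1}$, because $P_\varepsilon$ is a contraction on $L^1$. Hence $(P_\varepsilon\xi)$ is bounded in $\D^{1,2}$, and weak compactness gives $\xi\in\D^{1,2}$.

\medskip
(ii) Let $\rho_\varepsilon$ be a smooth probability density on $\R^2$ supported in $\{|x|\le\varepsilon\}$. For a.e.\ $x$, the product $g(x)\rho_\varepsilon(\xi-x)$ lies in $\D^{1,1}$, with derivative
\[
\rho_\varepsilon(\xi-x)\,Dg(x)+g(x)\,\nabla\rho_\varepsilon(\xi-x)\cdot D\xi .
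\]
These expressions vanish unless $|\xi-x|\le\varepsilon$, and in that case $|g(x)|\le|g(\xi)|+\varepsilon(\Lambda_1+\Lambda_2)$. By Tonelli's theorem, the $\D^{1,1}$-norm of the product is integrable in $x$. Integrating, we find that $X_\varepsilon\coloneqq(g*\rho_\varepsilon)(\xi)$ lies in $\D^{1,1}$, with
\begin{equation}\label{eq:moll}
D_\eta X_\varepsilon=(D_\eta g*\rho_\varepsilon)(\xi)+\nabla(g*\rho_\varepsilon)(\xi)\cdot D_\eta\xi .
\end{equation}
Moreover, $X_\varepsilon\to g(\xi)$ in $L^2(\Omega)$.

Put $W_\eta\coloneqq\Gamma_\eta+\sum_i\Lambda_i|D_\eta\xi_i|$, so that $W\in L^1(\Omega;\HH)$. By \eqref{eq:moll}, $DX_\varepsilon=Wv_\varepsilon$ with $|v_\varepsilon|\le1$. Along a sequence $\varepsilon\to0$, the fields $v_\varepsilon$ converge weakly-$*$ in $L^\infty(\Omega\times(0,T))$ to some $v$ with $|v|\le1$. Then $DX_\varepsilon\to Wv$ weakly in $L^1(\Omega;\HH)$. The graph of $D$ is a closed subspace, hence weakly closed. Therefore $g(\xi)\in\D^{1,1}$ and $|D\{g(\xi)\}|=|Wv|\le W$.

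Under the additional continuity assumptions, the right-hand side of \eqref{eq:moll} converges pointwise to $(D_\eta g)(\xi)+\nabla g(\xi)\cdot D_\eta\xi$. It is dominated by $W$, so this limit is $D_\eta\{g(\xi)\}$. \qed

\end{document}
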